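\documentclass{amsart}

\usepackage{amssymb,amsbsy,mathtools}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\1{\mathbf{1}}
\newcommand\abs[1]{\lvert#1\rvert}
\newcommand\norm[1]{\lVert#1\rVert}
\newcommand\mat[1]{\boldsymbol{#1}}
\newcommand\arr[1]{\boldsymbol{\dot{#1}}}
\newcommand\form{\mathfrak{a}}
\newcommand\test{\mathfrak{T}}
\newcommand\G{\mathcal{G}}
\newcommand\D{\mathcal{D}}
\newcommand\dd{\mathbf{d}}
\newcommand\nn{\mathbf{n}}
\newcommand\NN{\mathsf{N}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[The sharp range of well posedness]
{The sharp range of well posedness for higher order elliptic equations with nonsymmetric coefficients}
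\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the Dirichlet and Neumann problems above a Lipschitz graph for divergence form elliptic systems of any even order with bounded measurable, complex, $t$-independent coefficients. If the numerical range of the coefficients lies in a sector of half-angle~$\omega$, then both problems are well posed in the $L^2$ scale for every smoothness parameter $s$ with $\omega/\pi<s<1-\omega/\pi$, and in an explicit range of Besov spaces. Apart from its endpoints, this interval cannot be enlarged, in any order or dimension, even for real scalar equations.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The subject of this paper is the elliptic system
\begin{equation}\label{eqn:L}
Lu=(-1)^m\sum_{\abs\alpha=\abs\beta=m}\partial^\alpha(A_{\alpha\beta}\,\partial^\beta u)
\end{equation}
for $\C^K$-valued functions on $\R^{n+1}$, where $m$, $n$, $K\geq1$. The coefficients are complex, bounded and measurable, and they are $t$-independent:
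\begin{equation}\label{eqn:t-independent}
\mat A(x,t)=\mat A(x)\quad\text{for all $x\in\R^n$ and $t\in\R$.}
\end{equation}
We study the Dirichlet problem
\begin{equation*}
Lu=0\text{ in }\Omega,\qquad \nabla^{m-1}u=\arr f\text{ on }\partial\Omega,
\end{equation*}
and the Neumann problem, in the domain $\Omega=\{(x,t):t>\psi(x)\}$ above a Lipschitz graph. The Lax--Milgram lemma applies when $\arr f$ has exactly $s=1/2$ derivatives in~$L^2$. Data in $L^2(\partial\Omega)$ and in $\dot W^2_1(\partial\Omega)$ correspond to $s=0$ and $s=1$. We will determine how much of the interval $0<s<1$ is available when $L$ is not assumed to be symmetric.

\subsection{The second order case}

If $m=1$ and $\mat A$ is self-adjoint, then the Rellich identity yields well posedness at $s=0$ and $s=1$; see \cite{JerK81,KenP93,AusAM10}. This identity is not available without symmetry. For real scalar equations the Dirichlet problem is still solvable in $L^p$ for some large~$p$ \cite{KenKPT00,HofKMP15}, and in the plane the Neumann problem is solvable for $p$ near~$1$ \cite{KenR09}. The examples of \cite{KenKPT00,KenR09,Axe10} show that $p=2$ may fail. See \cite{Mou26} for recent counterexamples concerning the $L^p$ Neumann problem.

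Data of fractional smoothness are treated in the monographs \cite{BarM16,AmeA18}. For a general complex system, well posedness is known in some neighborhood of the Lax--Milgram exponents \cite{AusMM13,AmeA18}. That neighborhood comes from an abstract stability theorem for interpolation scales, and its size is governed by operator norms.

\subsection{The higher order case}

The Dirichlet problem for real symmetric constant coefficients in Lipschitz domains was solved in \cite{PipV95}, and the range of $L^p$ data was extended in \cite{She06}. Coefficients and domains of small mean oscillation are treated in \cite{MazMS10}.

Barton, Hofmann and Mayboroda began the study of rough $t$-independent coefficients. They proved square function estimates on layer potentials in the half-space at the endpoints $s=1$ \cite{BarHM17} and $s=0$ \cite{BarHM19}, with the aim of solving boundary value problems. In \cite{BarHM18} they used these estimates to solve the Neumann problem for self-adjoint coefficients and their small perturbations. As they explain there, their Rellich identity does not give the Dirichlet problem. For general coefficients, Barton \cite{Bar16p,Bar17p} established well posedness near the Lax--Milgram exponents, together with perturbation and extrapolation theorems.

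\subsection{Well posedness without symmetry: the main results}

For $0\leq\omega<\pi/2$ let $\Sigma_\omega=\{re^{i\vartheta}:r\geq0,\ \abs\vartheta\leq\omega\}$. We say that $\mat A$ is \emph{pointwise elliptic with angle~$\omega$} if
\begin{equation}\label{eqn:pointwise}
\langle\arr\xi,\mat A\arr\xi\rangle\in\Sigma_\omega,\qquad
\re\langle\arr\xi,\mat A\arr\xi\rangle\geq\lambda\abs{\arr\xi}^2,\qquad
\abs{\mat A\arr\xi}\leq\Lambda\abs{\arr\xi}
\end{equation}
almost everywhere, for all arrays~$\arr\xi$. Our theorems need only the integrated conditions of Definition~\ref{dfn:angle}, all of which follow from~\eqref{eqn:pointwise}. The exponents that we consider are those with $1<p<\infty$ and
\begin{equation}\label{eqn:range}
\frac\omega\pi<s<1-\frac\omega\pi,\qquad
\frac\omega\pi<s+\frac n2-\frac np<1-\frac\omega\pi.
\end{equation}
The weighted spaces $L^{p,s}_{av}$ and the Whitney--Besov spaces $\dot W\!A^p_{m-1,s}$ are defined in Section~\ref{sec:spaces}.

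\begin{thm}\label{thm:Dirichlet}
Suppose that $\mat A$ is $t$-independent and is elliptic with angle $\omega$ for the Dirichlet problem, and that $p$ and $s$ satisfy~\eqref{eqn:range}. Then for every $\arr H\in L^{p,s}_{av}$ and every $\arr f\in\dot W\!A^p_{m-1,s}$ there is a function $u$ with $\nabla^mu\in L^{p,s}_{av}$ and $\Tr_{m-1}u=\arr f$ such that
\begin{equation*}
\langle\nabla^m\varphi,\mat A\nabla^mu\rangle_\Omega=\langle\nabla^m\varphi,\arr H\rangle_\Omega
\quad\text{for all }\varphi\in C_0^\infty(\Omega).
\end{equation*}
The gradient $\nabla^mu$ is unique, and
\begin{equation*}
\norm{\nabla^mu}_{L^{p,s}_{av}}\leq C\norm{\arr H}_{L^{p,s}_{av}}+C\norm{\arr f}_{\dot W\!A^p_{m-1,s}}.
\end{equation*}
\end{thm}

\begin{thm}\label{thm:Neumann}
Suppose that $\mat A$ is $t$-independent and is elliptic with angle $\omega$ for the Neumann problem, and that $p$ and $s$ satisfy~\eqref{eqn:range}. Then for every $\arr H\in L^{p,s}_{av}$ and every $\arr g$ in the dual of $\dot W\!A^{p'}_{m-1,1-s}$ there is a function $u$ with $\nabla^mu\in L^{p,s}_{av}$ such that
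\begin{equation*}
\langle\nabla^m\varphi,\mat A\nabla^mu\rangle_\Omega=\langle\nabla^m\varphi,\arr H\rangle_\Omega+\langle\Tr_{m-1}\varphi,\arr g\rangle
\quad\text{for all }\varphi\in C_0^\infty(\R^{n+1}).
\end{equation*}
The gradient $\nabla^mu$ is unique, and $\norm{\nabla^mu}_{L^{p,s}_{av}}\leq C\norm{\arr H}_{L^{p,s}_{av}}+C\norm{\arr g}$.
\end{thm}

In both theorems $C$ depends only on $m$, $n$, $K$, $\lambda$, $\Lambda$, $\omega$, $p$, $s$ and the Lipschitz constant of~$\psi$. If the boundary data vanish, then $C$ does not depend on~$K$, and $u$ is the Lax--Milgram solution whenever $\arr H$ also lies in $L^2(\Omega)$.

For $p=2$ and $\arr H=0$, the estimate of Theorem~\ref{thm:Dirichlet} reads
\begin{equation*}
\int_\Omega\abs{\nabla^mu(X)}^2\dist(X,\partial\Omega)^{1-2s}\,dX\leq C\norm{\arr f}_{\dot W^2_s(\partial\Omega)}^2,
\qquad\frac\omega\pi<s<1-\frac\omega\pi.
\end{equation*}
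This interval depends on nothing but~$\omega$. Every $t$-independent operator that satisfies the G\r{a}rding inequality is covered by Theorem~\ref{thm:Dirichlet}, with $\omega\leq\arccos(\lambda/\Lambda)$. To our knowledge the range~\eqref{eqn:range} with $\omega>0$ is new even when $m=1$. In the special case $\omega=0$ we obtain all $0<s<1$, and one vertex of the parallelogram~\eqref{eqn:range} is Shen's exponent $s=0$, $p=2n/(n-2)$ from \cite{She06}.

\subsection{Sharpness}

The number $\omega/\pi$ cannot be improved.

\begin{thm}\label{thm:sharp}
Let $m$, $n\geq1$, let $0<\omega<\pi/2$, and let $\Omega=\R^{n+1}_+$. Consider either the Dirichlet or the Neumann problem, with zero boundary data. Let $0<s<1$ and $1<p<\infty$.

\textup{(i)} Suppose that $\abs{s-1/2}>1/2-\omega/\pi$. Then there are real scalar coefficients, pointwise elliptic with angle $\omega$ and constant in each of the half-spaces $\pm x_1>0$, for which existence or uniqueness fails in $L^{2,s}_{av}$.

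\textup{(ii)} Suppose that $\abs{s-1/2}>1/2-\omega/\pi$, or that $n=1$ and $\abs{s-1/p}>1/2-\omega/\pi$. Then for some $\lambda$ and $\Lambda$ there is no constant $C$, independent of~$K$, such that
$\norm{\nabla^mu}_{L^{p,s}_{av}}\leq C\norm{\arr H}_{L^{p,s}_{av}}$
for the Lax--Milgram solutions of all real $t$-independent systems that satisfy~\eqref{eqn:pointwise}.
\end{thm}

In particular, when $n=1$, the estimate with constants independent of $K$ holds inside the region~\eqref{eqn:range} and fails outside its closure.

\subsection{Further estimates}

The coefficients may also vary slowly in~$t$. No Carleson measure condition is needed, and $\mat A$ need not have a limit at the boundary.

\begin{thm}\label{thm:slow}
Let $p$ and $s$ satisfy~\eqref{eqn:range}. There is an $\eta>0$, depending only on $m$, $n$, $\lambda$, $\Lambda$, $\omega$, $p$, $s$ and the Lipschitz constant of~$\psi$, with the following property. If $\mat A=\mat A(x,t)$ satisfies~\eqref{eqn:pointwise} in $\Omega$, is locally Lipschitz in~$t$, and satisfies
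\begin{equation*}
(t-\psi(x))\,\abs{\partial_t\mat A(x,t)}\leq\eta,
\end{equation*}
then the conclusions of Theorems~\ref{thm:Dirichlet} and~\ref{thm:Neumann} are valid.
\end{thm}

Our last theorem concerns bounded domains. For self-adjoint operators, results of this type are due to Savar\'e \cite{Sav98} when $m=1$; see also Agranovich \cite{Agr06}.

\begin{thm}\label{thm:bounded}
Let $\mat A$ be constant and elliptic with angle $\omega$ for the Dirichlet problem, and let $U\subset\R^{n+1}$ be a bounded Lipschitz domain. If $u\in\mathring W^2_m(U)$ and $Lu\in W^2_{1-m}(U)$, then the extension of $u$ by zero lies in $W^2_{m+\sigma}(\R^{n+1})$ for every $0<\sigma<1/2-\omega/\pi$.
\end{thm}

\subsection{The method, and remaining questions}

The Rellich identity comes from testing the equation with $\partial_tu$. The symbol $i\tau$ has argument $\pm\pi/2$, and so there is no room for the argument of the coefficients. We test instead with a one-sided fractional difference of order $\theta<1$ in the $t$-direction. It respects the boundary condition, and its symbol has argument at most $\theta\pi/2$. Coercivity therefore survives if $\omega+\theta\pi/2<\pi/2$. Layer potentials are not used.

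Several ingredients are borrowed. One-sided translations in Lipschitz domains were used by Savar\'e \cite{Sav98}. The sectoriality of fractional powers of accretive operators is due to Kato \cite{Kat61}, and the use of a Fourier multiplier in one variable to obtain coercivity goes back to Kaplan's work on parabolic equations \cite{Kap66}. The passage from a local $L^2$ estimate to $p\neq2$ is in the spirit of \cite{She06,AusM14,Bar17p}. Our counterexamples are modeled on the second order example of \cite{KenKPT00}, and are analyzed by the standard methods for corner singularities \cite{KozMR01}.

We do not decide what happens on the boundary of the region~\eqref{eqn:range}. In particular, we prove nothing about $s=0$ or $s=1$. We also do not know whether the second condition in~\eqref{eqn:range} is sharp when $n\geq2$, or whether part~(ii) of Theorem~\ref{thm:sharp} always holds with a single system.

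\section{Definitions}

Throughout, $\psi$ has Lipschitz constant at most~$M$, and $\delta(x,t)=t-\psi(x)$. Thus $\delta$ is comparable in $\Omega$ to the distance to~$\partial\Omega$. If $Q\subset\R^n$ is a cube, then $\ell(Q)$ is its side length, $2Q$ is its concentric double, and
\begin{equation*}
R(Q,r)=\{(x,t):x\in Q,\ 0<\delta(x,t)\leq r\}.
\end{equation*}
Constants $C$ may depend on the parameters listed after Theorem~\ref{thm:Neumann}. They depend on $K$ only when Theorem~\ref{thm:trace} is used.

\subsection{Arrays of functions}

As in \cite{BarHM19}, a dot marks an array indexed by the multiindices of a given length, such as $\nabla^mu$. The entries lie in~$\C^K$. The inner product $\langle\arr F,\arr G\rangle$ is conjugate linear in $\arr F$, and $\langle\arr F,\arr G\rangle_E=\int_E\langle\arr F,\arr G\rangle$. We write $(\mat A\arr F)_\alpha=\sum_\beta A_{\alpha\beta}F_\beta$, and $\mat A^*$ is the adjoint of~$\mat A$.

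\subsection{Elliptic operators and their angle}

We treat the two boundary conditions together. Let $\test=C_0^\infty(\Omega)$ in the Dirichlet case, and let $\test$ consist of the restrictions to $\Omega$ of functions in $C_0^\infty(\R^{n+1})$ in the Neumann case. Let
\begin{equation*}
\form(v,w)=\langle\nabla^mv,\mat A\nabla^mw\rangle_\Omega.
\end{equation*}

\begin{defn}\label{dfn:angle}
Let $\mat A$ be $t$-independent with operator norm at most~$\Lambda$. We say that $\mat A$ is \emph{elliptic with angle $\omega$} if
\begin{equation}\label{eqn:elliptic}
\re\form(\varphi,\varphi)\geq\lambda\norm{\nabla^m\varphi}_{L^2(\Omega)}^2\quad\text{for all }\varphi\in\test,
\end{equation}
and if in addition, for all $\varphi\in\test$,
\begin{align}
\label{eqn:angle:D}
\form(\varphi,\varphi)&\in\Sigma_\omega&&\text{(Dirichlet case),}\\
\label{eqn:angle:N}
\int_{\R^n}\bigl\langle\nabla^m\varphi(x,\psi(x)),\mat A(x)\nabla^m\varphi(x,\psi(x))\bigr\rangle\,dx&\in\Sigma_\omega&&\text{(Neumann case).}
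\end{align}
\end{defn}

By vertical translation, the conditions in the Dirichlet case do not depend on~$\psi$. In the half-space, the boundary ellipticity condition of \cite{BarHM18} implies \eqref{eqn:elliptic} and~\eqref{eqn:angle:N} for some $\omega<\pi/2$. If $\mat A$ satisfies the definition, then so does~$\mat A^*$.

\subsection{Function spaces and boundary data}\label{sec:spaces}

Let $\D_k$ consist of the cubes
\[
2^k\bigl([0,1)^n+j+(-1)^k(\tfrac13,\dots,\tfrac13)\bigr),\qquad j\in\Z^n,
\]
and let $\D=\bigcup_k\D_k$. This is a nested dyadic grid, and the origin lies well inside a cube of every generation. Let $\Omega_k=\{2^{k-1}<\delta\leq2^k\}$, with characteristic function~$\1_k$. For $Q\in\D_k$ let $W_Q=\{(x,t)\in\Omega_k:x\in Q\}$.

For $1<p<\infty$ and $0<s<1$, let $L^{p,s}_{av}$ be the space of arrays with finite norm
\begin{equation}\label{eqn:norm}
\norm{\arr H}_{p,s}=\Bigl(\sum_{Q\in\D}\ell(Q)^{-p\kappa}\norm{\arr H}_{L^2(W_Q)}^p\Bigr)^{1/p},
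\qquad\kappa=s-\frac12+\frac n2-\frac np.
\end{equation}
By a covering argument, this is equivalent to the norm used in \cite{BarM16,Bar18}, namely
\begin{equation*}
\biggl(\int_\Omega\biggl(\frac1{\abs{B_X}}\int_{B_X}\abs{\arr H}^2\biggr)^{p/2}\dist(X,\partial\Omega)^{p-1-ps}\,dX\biggr)^{1/p},
\end{equation*}
where $B_X=B(X,\dist(X,\partial\Omega)/2)$.

The following facts are immediate from~\eqref{eqn:norm}. We have $L^{2,1/2}_{av}=L^2(\Omega)$. The dual of $L^{p,s}_{av}$ is $L^{p',1-s}_{av}$. Bounded arrays of bounded support lie in $L^{p,s}_{av}$, and so $L^{p,s}_{av}$ embeds in $L^1(E)$ for every bounded $E\subset\Omega$. Condition~\eqref{eqn:range} says that
\begin{equation}\label{eqn:range:2}
\max\bigl(\abs{s-1/2},\abs\kappa\bigr)<1/2-\omega/\pi.
\end{equation}
Both $s-1/2$ and $\kappa$ change sign when $(p,s)$ is replaced by $(p',1-s)$.

If $\nabla^mu\in L^{p,s}_{av}$, then $u$ is in $W^1_m$ up to the boundary, locally, and so the trace $\Tr_{m-1}u$ of $\nabla^{m-1}u$ exists. We let $\dot W\!A^p_{m-1,s}$ be the closure of $\{\Tr_{m-1}\varphi:\varphi\in C_0^\infty(\R^{n+1})\}$ in the Besov space $\dot B^{p,p}_s(\partial\Omega)$. Identifying $\partial\Omega$ with~$\R^n$, the norm is
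\begin{equation*}
\biggl(\int_{\R^n}\int_{\R^n}\frac{\abs{\arr f(x)-\arr f(y)}^p}{\abs{x-y}^{n+ps}}\,dx\,dy\biggr)^{1/p}.
\end{equation*}
Elements of this space, and the condition $\Tr_{m-1}u=\arr f$, are understood modulo constant arrays.

\subsection{Energy solutions}

Let $\G^{p,s}$ be the closure of $\{\nabla^m\varphi:\varphi\in\test\}$ in $L^{p,s}_{av}$, and let $\G=\G^{2,1/2}$. Suppose that $\mat A$ is bounded and satisfies~\eqref{eqn:elliptic}. By the Lax--Milgram lemma, for each $\arr H\in L^2(\Omega)$ there is a unique $\Pi\arr H=\Pi^{\mat A}\arr H\in\G$ with
\begin{equation}\label{eqn:Pi}
\langle\arr G,\mat A\,\Pi\arr H\rangle_\Omega=\langle\arr G,\arr H\rangle_\Omega\quad\text{for all }\arr G\in\G.
\end{equation}
The operator $\Pi^{\mat A}$ has norm at most $1/\lambda$ on $L^2(\Omega)$, and its adjoint is $\Pi^{\mat A^*}$.

\section{Known results and preliminary arguments}

\subsection{Traces and density}

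The next theorem is used only to reduce to zero boundary data.

\begin{thm}[\cite{Bar18}]\label{thm:trace}
Let $1<p<\infty$ and $0<s<1$. If $\nabla^mu\in L^{p,s}_{av}$, then $\Tr_{m-1}u\in\dot W\!A^p_{m-1,s}$, with norm at most $C\norm{\nabla^mu}_{p,s}$. Conversely, every $\arr f\in\dot W\!A^p_{m-1,s}$ is the trace of a function $F$ with $\norm{\nabla^mF}_{p,s}\leq C\norm{\arr f}_{\dot W\!A^p_{m-1,s}}$.
\end{thm}

Suppose that $\Tr_{m-1}u$ is constant. Then, after subtracting a polynomial of degree at most $m-1$, we may assume that $\nabla^ju$ has zero trace for all $j\leq m-1$. Indeed, if $\nabla^{j+1}u$ has zero trace, then the trace of $\nabla^ju$ has zero tangential gradient and so is constant. In the Dirichlet case we always make this normalization.

Density results such as the following also appear in \cite{Bar18,Bar16p}. We include a proof for completeness.

\begin{lem}\label{lem:density}
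In the Neumann case, $\G^{p,s}$ consists of all arrays $\nabla^mu$ that lie in $L^{p,s}_{av}$. In the Dirichlet case, it consists of those for which $\Tr_{m-1}u$ is constant.
\end{lem}

\begin{proof}
Convergence in $L^{p,s}_{av}$ implies convergence in $L^1$ on bounded sets. By the Poincar\'e inequality and the continuity of traces in $W^1_1$, every element of $\G^{p,s}$ has the stated form.

For the converse, let $\beta_Q(\arr F)=\abs{W_Q}^{-1/2}\norm{\arr F}_{L^2(W_Q)}$. Then $\norm{\arr F}_{p,s}$ is a constant multiple of the norm of $(\beta_Q(\arr F))_Q$ in $\ell^p(\D)$ with the weight $\ell(Q)^{n+p(1-s)}$. On this weighted space, passing to the $i$th ancestor has norm $2^{-i(1-s)}$, and averaging over the $i$th descendants has norm at most $2^{i(1-s)}$. Since $0<s<1$, the two maps
\begin{equation}\label{eqn:Hardy}
\beta\mapsto\Bigl(\sum_{P\supseteq Q}\beta_P\Bigr)_Q,\qquad
\beta\mapsto\Bigl(\sum_{P\subseteq Q}\Bigl(\frac{\ell(P)}{\ell(Q)}\Bigr)^{n+1}\beta_P\Bigr)_Q
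\end{equation}
are bounded.

\emph{The Dirichlet case.} Let $j\leq m-1$. Integrating along vertical lines, we see that the average of $\abs{\nabla^ju}$ over $W_Q$ is at most $C\ell(Q)^{m-j-n-1}\int_{R(Q,\ell(Q))}\abs{\nabla^mu}$. By the Poincar\'e inequality in $W_Q$ and downward induction on~$j$,
\begin{equation*}
\ell(Q)^{j-m}\beta_Q(\nabla^ju)\leq C\sum_{P\subseteq Q}\Bigl(\frac{\ell(P)}{\ell(Q)}\Bigr)^{n+1}\beta_P(\nabla^mu).
\end{equation*}
Hence $\delta^{j-m}\nabla^ju\in L^{p,s}_{av}$. Choose $\chi_i\in C_0^\infty(\Omega)$ with $\abs{\nabla^j\chi_i}\leq C\delta^{-j}$ for $j\leq m$, such that $\chi_i=1$ on any given compact subset of $\Omega$ for large~$i$. By dominated convergence, $\nabla^m(\chi_iu)\to\nabla^mu$ in $L^{p,s}_{av}$. By mollification, $\nabla^m(\chi_iu)\in\G^{p,s}$.

\emph{The Neumann case.} The space $\G^{p,s}$ is weakly closed, and a bounded sequence in $L^{p,s}_{av}$ that converges in each $L^2(W_Q)$ converges weakly.

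Let $Q_0\in\D$ be a large cube containing the origin. Subtract a polynomial so that $\nabla^ju$ has mean zero on $W_{Q_0}$ for all $j\leq m-1$. Applying the Poincar\'e inequality along the chain of ancestors of a cube $Q\subseteq Q_0$ gives
\begin{equation*}
\beta_Q(\nabla^ju)\leq C\ell(Q_0)\sum_{Q\subseteq P\subseteq Q_0}\beta_P(\nabla^{j+1}u).
\end{equation*}
By~\eqref{eqn:Hardy}, the restriction of $\nabla^ju$ to $R(Q_0,\ell(Q_0))$ has norm at most $C\ell(Q_0)^{m-j}\norm{\nabla^mu}_{p,s}$. Let $\chi$ be a standard cutoff function for the ball with center $(0,\psi(0))$ and radius $\ell(Q_0)/(4+4M)$. Then $\norm{\nabla^m(\chi u)}_{p,s}\leq C\norm{\nabla^mu}_{p,s}$. Letting $Q_0$ grow, we reduce to the case where $u$ has bounded support.

Now let $h=2^k$, and let $u_h$ be the mollification of $u(x,t+h)$ at scale $h/(4+4M)$. Then $u_h\in\test$. If $\ell(Q)\geq h$, then $\beta_Q(\nabla^mu_h)\leq C\sum_P\beta_P(\nabla^mu)$, where $P$ runs over boundedly many cubes near $Q$ and of comparable size. If $\ell(Q)<h$, the same is true with $Q$ replaced on the right-hand side by its ancestor in~$\D_k$. So by~\eqref{eqn:Hardy} the arrays $\nabla^mu_h$ are bounded in $L^{p,s}_{av}$. They converge to $\nabla^mu$ in each $L^2(W_Q)$ as $h\to0$.
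\end{proof}

\subsection{Sectorial forms and contractions}

We will use Sz.-Nagy's dilation theorem \cite{SzN53}, combined with the spectral theorem, in the following form. If $S$ is a contraction on a Hilbert space and $v$ is a vector, then there is a finite nonnegative measure $\mu$ on the unit circle with
\begin{equation}\label{eqn:dilation}
\langle S^kv,v\rangle=\int\zeta^k\,d\mu(\zeta)\quad\text{for all }k\geq0.
\end{equation}
The next lemma is our substitute for the Rellich identity.

\begin{lem}\label{lem:sector}
Let $\form$ be a sesquilinear form on a complex vector space~$V$, and let $S:V\to V$ be linear. Suppose that
\begin{equation}\label{eqn:contraction}
\form(w,w)\in\Sigma_\omega\quad\text{and}\quad\form(w,w)-\form(Sw,Sw)\in\Sigma_\omega\quad\text{for all }w\in V.
\end{equation}
If $0<\theta<1-2\omega/\pi$, then for all $v\in V$,
\begin{equation*}
\re\form(v-Sv,v-Sv)\leq C(\theta,\omega)\sum_{k=1}^\infty k^{-1-\theta}\,\abs{\form(v-S^kv,v)}.
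\end{equation*}
\end{lem}

\begin{proof}
Increasing $\omega$ slightly if necessary, we may assume that $\omega>0$. Write $\form=\form_1+i\form_2$ with $\form_1$ and $\form_2$ Hermitian, and let
\begin{equation*}
h_\pm=\frac{\form_1}{2\cos\omega}\pm\frac{\form_2}{2\sin\omega},
\qquad\text{so that}\qquad
\form=e^{i\omega}h_++e^{-i\omega}h_-.
\end{equation*}
If $a_\pm$ are real, then $e^{i\omega}a_++e^{-i\omega}a_-\in\Sigma_\omega$ exactly when both $a_\pm\geq0$. Thus~\eqref{eqn:contraction} says that the forms $h_\pm$ are nonnegative and that $S$ is a contraction for each of them. Passing to the completion of $V$ modulo null vectors, we obtain measures $\mu_\pm$ as in~\eqref{eqn:dilation}.

For $\abs\zeta\leq1$ we have the binomial expansion
\begin{equation*}
(1-\zeta)^\theta=\sum_{k=1}^\infty c_k(1-\zeta^k),\qquad 0<c_k\leq Ck^{-1-\theta},\quad c_1=\theta.
\end{equation*}
Since $\re(1-\zeta)\geq0$, it follows that
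\begin{equation*}
z_\pm:=\sum_{k=1}^\infty c_k\,h_\pm(v-S^kv,v)=\int(1-\zeta)^\theta\,d\mu_\pm(\zeta)\in\Sigma_{\theta\pi/2}.
\end{equation*}
Because $h_\pm(S^kv,S^kv)\leq h_\pm(v,v)$, we have $2\re h_\pm(v-S^kv,v)\geq h_\pm(v-S^kv,v-S^kv)$. Keeping only the term $k=1$, we find that $\abs{z_\pm}\geq\frac\theta2h_\pm(v-Sv,v-Sv)$. Finally, $h_++h_-\geq\form_1$, and so
\begin{align*}
\re\sum_{k=1}^\infty c_k\,\form(v-S^kv,v)
&=\re(e^{i\omega}z_++e^{-i\omega}z_-)
\geq\cos\Bigl(\omega+\frac{\theta\pi}2\Bigr)(\abs{z_+}+\abs{z_-})\\
&\geq\frac\theta2\cos\Bigl(\omega+\frac{\theta\pi}2\Bigr)\re\form(v-Sv,v-Sv).
\end{align*}
The cosine is positive by our choice of~$\theta$.
\end{proof}

\section{Decay of solutions near the boundary}

In this section we show that a solution with zero boundary data has little energy in a thin boundary layer.

\begin{thm}\label{thm:decay}
Let $\mat A$ be $t$-independent and elliptic with angle~$\omega$, and let $0<\sigma<1/2-\omega/\pi$. Let $Q\subset\R^n$ be a cube, and suppose that $\arr H\in L^2(\Omega)$ vanishes in $R(2Q,\ell(Q))$. If $0<r\leq\ell(Q)$, then
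\begin{equation*}
\norm{\Pi\arr H}_{L^2(R(Q,r))}\leq C(\sigma)\Bigl(\frac r{\ell(Q)}\Bigr)^\sigma\norm{\Pi\arr H}_{L^2(R(2Q,\ell(Q)))}.
\end{equation*}
\end{thm}

\begin{proof}
By scaling we may assume that $\ell(Q)=1$, that $r\leq1/2$, and that $\Pi\arr H=\nabla^mu$ has norm $1$ in $L^2(U)$, where $U=R(2Q,1)$. We may also assume that $\norm u_{W^2_m(U)}\leq C$. In the Dirichlet case this follows from the vanishing of the traces, and in the Neumann case we subtract a polynomial.

\emph{Step 1: translations.} In the Dirichlet case let $V=\mathring W^2_m(\Omega)$, extend its elements by zero, and let $S_hw(x,t)=w(x,t-h)$. In the Neumann case let $V=W^2_m(\Omega)$ and $S_hw(x,t)=w(x,t+h)$. In both cases $\test$ is dense in~$V$, the operators $S_h$, $h>0$, form a semigroup of contractions on~$V$, and
\begin{equation}\label{eqn:shift}
\norm{w-S_hw}_{W^2_{m-1}(\Omega)}\leq Ch\norm w_{W^2_m(\Omega)}.
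\end{equation}

Condition~\eqref{eqn:contraction} holds for $S=S_h$. In the Dirichlet case this follows from~\eqref{eqn:angle:D}, because $\form(S_hw,S_hw)=\form(w,w)$. In the Neumann case, let $w\in\test$, and let $I(\rho)\in\Sigma_\omega$ be the integral in~\eqref{eqn:angle:N} with $\varphi=S_\rho w$. Then $\form(w,w)=\int_0^\infty I$ and $\form(w,w)-\form(S_hw,S_hw)=\int_0^hI$. The general case follows by density.

\emph{Step 2: localization.} Choose a real $\chi\in C_0^\infty(\R^{n+1})$ with $\chi=1$ near $R(Q,1/2)$, with $\Omega\cap\supp\chi\subset U$, and with derivatives up to order $m+1$ bounded by~$C$. Let $v=\chi u\in V$, and let
\begin{equation*}
\arr F=\nabla^mv,\qquad b(h)=\norm{\arr F}_{L^2(\{0<\delta<h\})}.
\end{equation*}
It suffices to show that $b(h)\leq Ch^\sigma$.

By the Leibniz rule, $\nabla^m(\chi w)=\chi\nabla^mw+Bw$, where $B$ is a differential operator of order at most $m-1$ whose coefficients are smooth and supported in $\supp\chi$. If $w\in V$, then
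\begin{equation}\label{eqn:Leibniz}
\form(w,v)=\form(\chi w,u)-\langle Bw,\mat A\nabla^mu\rangle_\Omega+\langle\nabla^mw,\arr G\rangle_\Omega,
\qquad\arr G=\mat ABu.
\end{equation}
The first term on the right-hand side is zero by~\eqref{eqn:Pi}. Since $\mat A$ is $t$-independent, $\arr G$ and $\partial_t\arr G$ have $L^2(\Omega)$ norm at most~$C$. Consequently
\begin{equation*}
\norm{\arr G(\,\cdot\,,\,\cdot+h)-\arr G}_{L^2(\Omega)}\leq Ch,\qquad
\norm{\arr G}_{L^2(\{0<\delta<h\})}\leq Ch^{1/2}.
\end{equation*}

Take $w=v-S_hv$ in~\eqref{eqn:Leibniz}. The second term is at most $Ch$ by~\eqref{eqn:shift}. The third term equals
\begin{align*}
&\langle\arr F,\arr G-\arr G(\,\cdot\,,\,\cdot+h)\rangle_\Omega&&\text{(Dirichlet case),}\\
&\langle\arr F,\arr G\rangle_{\{0<\delta<h\}}+\langle S_h\arr F,S_h\arr G-\arr G\rangle_\Omega&&\text{(Neumann case).}
\end{align*}
Thus in both cases
\begin{equation}\label{eqn:correlation}
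\abs{\form(v-S_hv,v)}\leq C\min\bigl(1,\,h+h^{1/2}b(h)\bigr).
\end{equation}

\emph{Step 3: iteration.} Suppose that $0\leq\gamma<1/2$ and that $b(h)\leq Ch^\gamma$ for all $h>0$. This is true for $\gamma=0$. Let $0<\theta<\min(1/2+\gamma,\,1-2\omega/\pi)$. By \eqref{eqn:elliptic}, Lemma~\ref{lem:sector} and~\eqref{eqn:correlation},
\begin{equation}\label{eqn:Nikolskii}
\norm{\arr F-S_h\arr F}_{L^2(\Omega)}^2\leq C\sum_{k=1}^\infty k^{-1-\theta}\min\bigl(1,(kh)^{1/2+\gamma}\bigr)\leq Ch^\theta.
\end{equation}

We claim that $b(h)\leq Ch^{\theta/2}$. In the Dirichlet case this is immediate, since $S_h\arr F=0$ where $\delta<h$. In the Neumann case, the pair $(\arr F,S_h\arr F)$ has norm $b(2h)$ in $L^2(\{0<\delta<h\})$, and the pair $(\arr F,\arr F)$ has norm $\sqrt2\,b(h)$. By~\eqref{eqn:Nikolskii},
\begin{equation*}
\sqrt2\,b(h)\leq b(2h)+Ch^{\theta/2}.
\end{equation*}
Since $b$ is bounded and $\theta<1$, iterating this inequality proves the claim.

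We may therefore replace $\gamma$ by any positive number less than $\min(1/4+\gamma/2,\,1/2-\omega/\pi)$. The map $\gamma\mapsto1/4+\gamma/2$ has the attracting fixed point $1/2$, and so we reach $\gamma=\sigma$ in finitely many steps.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Extend $u$ by zero, and let $\form$ be the form of $\mat A$ on $V=W^2_m(\R^{n+1})$. By a partition of unity it suffices to consider $v=\chi u$, where $\chi$ has small support. There are then linearly independent unit vectors $e_1,\dots,e_{n+1}$ and an $h_0>0$ such that $S_hv:=v(\,\cdot-he_j)\in\mathring W^2_m(U)$ for $0<h<h_0$.

Use~\eqref{eqn:Leibniz} with $w=v-S_hv$ and $h<h_0$. The first term is $\langle\chi w,Lu\rangle=O(h)$ by~\eqref{eqn:shift}. The other two terms are $O(h)$ as before, since now $\arr G\in W^2_1(\R^{n+1})$. Hence $\abs{\form(v-S_hv,v)}\leq C\min(1,h)$ for all $h>0$. By Lemma~\ref{lem:sector}, the bound~\eqref{eqn:Nikolskii} holds in $\R^{n+1}$ for some $\theta>2\sigma$. Multiply it by $h^{-1-2\sigma}$ and integrate in~$h$, using the trivial bound for $h>1$. By Plancherel's theorem, $\int\abs\xi^{2m}\abs{\xi\cdot e_j}^{2\sigma}\abs{\widehat v(\xi)}^2\,d\xi<\infty$ for each~$j$.
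\end{proof}

\section{Weighted estimates on energy solutions}

We now convert Theorem~\ref{thm:decay} into almost orthogonality between the layers~$\Omega_k$.

\begin{lem}\label{lem:layers}
Let $\mat A$ be $t$-independent and elliptic with angle~$\omega$, and let $p$ and $s$ satisfy~\eqref{eqn:range}. There is an $\varepsilon>0$, depending only on $n$, $p$, $s$ and~$\omega$, such that for all $j$, $k\in\Z$ and all $\arr H\in L^2(\Omega)$,
\begin{equation*}
\norm{\1_k\Pi\1_j\arr H}_{p,s}\leq C2^{-\varepsilon\abs{j-k}}\norm{\1_j\arr H}_{p,s}.
\end{equation*}
\end{lem}

\begin{proof}
By duality we may assume that $p\geq2$. Using~\eqref{eqn:range:2}, choose $\sigma$ with $\max(\abs{s-1/2},\abs\kappa)<\sigma<1/2-\omega/\pi$. Let $\nu=n/2-n/p=\kappa-(s-1/2)$, so that $0\leq\nu<2\sigma$. If $P\subset\R^n$, we write $\1_P$ for the characteristic function of $P\times\R$.

Let $i_0=\max(j,k)$. Call $(P,P')$ a \emph{near pair} if $P$, $P'\in\D_{i_0}$ have intersecting closures. For $i\geq i_0$, call $(P,P')$ a \emph{far pair} if $P$, $P'\in\D_i$ have disjoint closures but their parents do not. The products $P\times P'$, over all near and far pairs, partition $\R^n\times\R^n$. Each cube occurs in boundedly many pairs. We claim that for every pair in~$\D_i$,
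\begin{equation}\label{eqn:pair}
\norm{\1_P\1_k\Pi\1_j\1_{P'}}_{L^2\to L^2}\leq C2^{\sigma(k-i)}2^{\sigma(j-i)}.
\end{equation}

For near pairs it suffices to show that $\1_k\Pi\1_j$ has norm at most $C2^{-\sigma\abs{j-k}}$. This is clear if $k=j$. If $k<j$, apply Theorem~\ref{thm:decay} in each $Q\in\D_{j-1}$, with $r=2^k$, and sum the squares. If $k>j$, take adjoints.

For far pairs, $2P$ and $2P'$ have disjoint interiors. By Theorem~\ref{thm:decay} in~$P$, the left-hand side of~\eqref{eqn:pair} is at most $C2^{\sigma(k-i)}$ times the norm of $\1_{2P}\Pi\1_j\1_{P'}$. The adjoint of this operator is $\1_{P'}\1_j\Pi^{\mat A^*}\1_{2P}$. By Theorem~\ref{thm:decay} for $\mat A^*$ in~$P'$, its norm is at most $C2^{\sigma(j-i)}$. This proves~\eqref{eqn:pair}.

Let $\abs{\arr F}_p=(\sum_Q\norm{\arr F}_{L^2(W_Q)}^p)^{1/p}$. Since $p\geq2$, we have $\abs{\arr F}_p\leq\norm{\arr F}_{L^2(\Omega)}$. If $P'\in\D_i$, then by H\"older's inequality $\norm{\1_j\1_{P'}\arr H}_{L^2}\leq2^{\nu(i-j)}\abs{\1_j\1_{P'}\arr H}_p$. By~\eqref{eqn:pair} and bounded overlap, the pairs in $\D_i$ contribute at most
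\begin{equation*}
C2^{\sigma(j+k-2i)+\nu(i-j)}\abs{\1_j\arr H}_p
\end{equation*}
to $\abs{\1_k\Pi\1_j\arr H}_p$. As $\nu<2\sigma$, the sum over $i\geq i_0$ is comparable to its first term. Restoring the weights in~\eqref{eqn:norm}, we obtain the factor $C2^{-(\sigma-\kappa)(j-k)}$ if $k\leq j$, and the factor $C2^{-(\sigma+s-1/2)(k-j)}$ if $k\geq j$. Both rates of decay are positive.
\end{proof}

\begin{thm}\label{thm:Pi}
Under the hypotheses of Theorem~\ref{thm:Dirichlet}, \ref{thm:Neumann} or~\ref{thm:slow}, we have that
\begin{equation}\label{eqn:Pi:bound}
\norm{\Pi^{\mat A}\arr H}_{p,s}\leq C\norm{\arr H}_{p,s}\quad\text{for all }\arr H\in L^2(\Omega)\cap L^{p,s}_{av}.
\end{equation}
\end{thm}

\begin{proof}
The $p$th power of $\norm\cdot_{p,s}$ is additive over the layers $\Omega_k$. So for $t$-independent coefficients, \eqref{eqn:Pi:bound} follows from Lemma~\ref{lem:layers} and Young's inequality on~$\Z$.

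Now let $\mat A$ be as in Theorem~\ref{thm:slow}, and let $\mat A_k(x)=\mat A(x,\psi(x)+2^k)$. These coefficients are $t$-independent and satisfy~\eqref{eqn:pointwise}, and $\abs{\mat A-\mat A_k}\leq\eta(1+\abs{j-k})$ in~$\Omega_j$. Let $\arr U=\Pi^{\mat A}\arr H$. By~\eqref{eqn:Pi}, $\arr U=\Pi^{\mat A_k}(\arr H+(\mat A_k-\mat A)\arr U)$ for every~$k$. Therefore $\arr U=\mathcal S\arr H+\mathcal R\arr U$, where
\begin{equation*}
\mathcal S=\sum_k\1_k\Pi^{\mat A_k},\qquad\mathcal R=\sum_k\1_k\Pi^{\mat A_k}(\mat A_k-\mat A).
\end{equation*}
By Lemma~\ref{lem:layers} and Young's inequality, $\mathcal S$ has norm at most $C$ and $\mathcal R$ has norm at most $C\eta$, both for $\norm\cdot_{p,s}$ and for $\norm\cdot_{2,1/2}$. If $\eta$ is small, then $\arr U=\sum_{i\geq0}\mathcal R^i\mathcal S\arr H$ in $L^2(\Omega)$, and this series also converges in $L^{p,s}_{av}$.
\end{proof}

\section{Well posedness}

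In this section we prove Theorems~\ref{thm:Dirichlet}, \ref{thm:Neumann} and~\ref{thm:slow}. Their hypotheses are unchanged if $(\mat A,p,s)$ is replaced by $(\mat A^*,p',1-s)$, and so Theorem~\ref{thm:Pi} applies to both.

\subsection{Existence}

If $\arr H\in L^2(\Omega)\cap L^{p,s}_{av}$, then $\Pi\arr H\in\G\cap L^{p,s}_{av}$, and so $\Pi\arr H\in\G^{p,s}$ by Lemma~\ref{lem:density}. Thus $\Pi$ extends by density to a bounded operator $L^{p,s}_{av}\to\G^{p,s}$. By continuity,
\begin{equation}\label{eqn:Pi:extended}
\langle\arr G,\mat A\,\Pi\arr H\rangle_\Omega=\langle\arr G,\arr H\rangle_\Omega
\quad\text{for all $\arr H\in L^{p,s}_{av}$ and $\arr G\in\G^{p',1-s}$.}
\end{equation}

For the Dirichlet problem, let $F$ be the extension of $\arr f$ given by Theorem~\ref{thm:trace}. Choose $w$ with zero trace such that $\nabla^mw=\Pi(\arr H-\mat A\nabla^mF)$. Then $u=F+w$ is a solution.

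For the Neumann problem, Theorem~\ref{thm:trace} shows that $\abs{\langle\Tr_{m-1}\varphi,\arr g\rangle}\leq C\norm{\arr g}\,\norm{\nabla^m\varphi}_{p',1-s}$. By the Hahn--Banach theorem, there is an array $\arr H'$ with $\norm{\arr H'}_{p,s}\leq C\norm{\arr g}$ such that $\langle\Tr_{m-1}\varphi,\arr g\rangle=\langle\nabla^m\varphi,\arr H'\rangle_\Omega$. We take $\nabla^mu=\Pi(\arr H+\arr H')$.

In both cases the required estimate follows from~\eqref{eqn:Pi:bound}.

\subsection{Unique solvability}

Let $u$ be the difference of two solutions. By Lemma~\ref{lem:density}, $\nabla^mu\in\G^{p,s}$. By continuity, $\langle\arr G,\mat A\nabla^mu\rangle_\Omega=0$ for all $\arr G\in\G^{p',1-s}$. Given $\arr H\in L^{p',1-s}_{av}$, take $\arr G=\Pi^{\mat A^*}\arr H$. By~\eqref{eqn:Pi:extended} for~$\mat A^*$,
\begin{equation*}
\langle\nabla^mu,\arr H\rangle_\Omega=\langle\nabla^mu,\mat A^*\arr G\rangle_\Omega=\overline{\langle\arr G,\mat A\nabla^mu\rangle_\Omega}=0.
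\end{equation*}
Hence $\nabla^mu=0$. This completes the proofs. \qed

\section{Counterexamples}

\subsection{Singular solutions in the plane}

\begin{lem}\label{lem:singular}
Let $0<\omega<\pi/2$, let $\sigma>1/2-\omega/\pi$, and let $\Omega=\R^2_+$. For either boundary condition, there exist real scalar coefficients $\mat A$ and a function $u\not\equiv0$ with the following properties.
\begin{enumerate}
\item $\mat A$ is pointwise elliptic with angle $\omega$, and is constant in each of the half-planes $\pm x>0$.
\item $u$ is homogeneous of some degree $\mu\in\C$, and $\sigma_1=\re\mu-m+1$ satisfies $0<\sigma_1<\min(\sigma,1/2)$.
\item Away from the origin, $u$ is $C^{m-1}$ in $\overline\Omega$ and smooth in each closed quadrant.
\item $\form(\varphi,u)=0$ for all $\varphi\in\test$. In the Dirichlet case, $\nabla^ju=0$ on $\partial\Omega$ for $j\leq m-1$.
\end{enumerate}
\end{lem}

\begin{proof}
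Let $\vartheta=\omega$ in the Dirichlet case and $\vartheta=-\omega$ in the Neumann case. Write $z=x+it$, $\partial=\partial_x-i\partial_t$ and $\bar\partial=\partial_x+i\partial_t$. For $\epsilon\geq0$ let
\begin{equation*}
q_\epsilon(V,U)=e^{i\vartheta}\,\overline{\partial^mV}\,\partial^mU+e^{-i\vartheta}\,\overline{\bar\partial^mV}\,\bar\partial^mU+\epsilon\langle\nabla^mV,\nabla^mU\rangle.
\end{equation*}
This form has real coefficients, and $q_\epsilon(U,U)\in\Sigma_\omega$. The associated constant coefficient operator $L_\epsilon$ is elliptic for all $\epsilon\geq0$.

For $\epsilon>0$, a function $u$ on $\R^2_+$ corresponds to the two functions
\begin{equation*}
U^\pm(x,t)=u(\pm x,\,t+x/\epsilon)\quad\text{in the sector }\Gamma_\epsilon=\{x>0,\ t>-x/\epsilon\}.
\end{equation*}
Define $\mat A$ by requiring that $\langle\nabla^mv,\mat A\nabla^mu\rangle$, evaluated at $(\pm x,t+x/\epsilon)$, equal $q_\epsilon(V^\pm,U^\pm)(x,t)$. Then (1) holds, and $\form(v,u)=\sum_\pm\int_{\Gamma_\epsilon}q_\epsilon(V^\pm,U^\pm)$. We let $\Gamma_0=\{x>0\}$. We will find $u$ for small $\epsilon$ by perturbing from $\epsilon=0$.

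\emph{Step 1: reduction to a determinant.} Let $\mu\in\C\setminus\Z$ and $r=\abs z$. The solutions to $L_\epsilon U=0$ in $\Gamma_0$ that are homogeneous of degree $\mu$ are given by a nonsingular linear ordinary differential equation of order $2m$ in the angular variable. We parametrize them by their Cauchy data at the angle $\pi/2$, which lie in $\C^{2m}$.

Let $\gamma_0$ be the ray $\{x=0,\ t>0\}$, and let $\gamma_1$ be the other side of~$\Gamma_\epsilon$. For such a solution $U$, define $\dd_\iota(U)$, $\nn_\iota(U)\in\C^m$, $\iota=0,1$, by
\begin{align}
\nabla^{m-1}U&=\dd_\iota(U)\,r^{\mu-m+1}\quad\text{on }\gamma_\iota,\nonumber\\
\label{eqn:Green}
\int_{\Gamma_\epsilon}q_\epsilon(V,U)&=\sum_{\iota=0,1}\int_{\gamma_\iota}\langle\nabla^{m-1}V,\nn_\iota(U)\rangle\,r^{\mu-m}\,dr
\end{align}
for all smooth $V$ with compact support in $\overline{\Gamma_\epsilon}\setminus\{0\}$. To obtain~\eqref{eqn:Green}, apply Green's formula and then integrate by parts along the rays until $m-1$ derivatives fall on~$V$. This is possible, and determines $\nn_\iota$ uniquely, because $\mu\notin\Z$. The linear maps $\dd_\iota$ and $\nn_\iota$ are continuous in $(\epsilon,\mu)$, including at $\epsilon=0$, and are holomorphic in~$\mu$.

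For $\epsilon>0$, the gradient $\nabla^{m-1}u$ is continuous across $\gamma_0$ if and only if the pair $(\nabla^{m-1}U^+,\nabla^{m-1}U^-)$ takes values on $\gamma_0$ in a certain $m$-dimensional subspace $E_\epsilon\subset\C^{2m}$. If $u$ is homogeneous of degree $\mu\notin\Z$, then the lower order derivatives are continuous as well, since on $\gamma_0$ they are determined by their $t$-derivatives. Consider the conditions
\begin{equation}\label{eqn:system}
\begin{gathered}
(\dd_0(U^+),\dd_0(U^-))\in E_\epsilon,\qquad(\nn_0(U^+),\nn_0(U^-))\perp E_\epsilon,\\
\dd_1(U^\pm)=0\ \text{ (Dirichlet case)},\qquad\nn_1(U^\pm)=0\ \text{ (Neumann case)}.
\end{gathered}
\end{equation}
In either case these are $4m$ linear equations in $4m$ unknowns.

Choose $\epsilon_k\to0$ so that orthonormal bases of $E_{\epsilon_k}$ and of $E_{\epsilon_k}^\perp$ converge, and let $E_0$ be the limiting subspace. The determinants $D_k(\mu)$ of~\eqref{eqn:system} then converge, locally uniformly in $\C\setminus\Z$, to the determinant $D_0(\mu)$ of the system with $\epsilon=0$.

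\emph{Step 2: $D_0$ is not identically zero.} Let $\mu=m-1+i$, and let $U^\pm$ solve~\eqref{eqn:system} with $\epsilon=0$. In~\eqref{eqn:Green} take $V=\zeta(r)U^\pm$, where $\zeta$ is a standard cutoff function equal to $1$ on $[1,R]$ and supported in $[1/2,2R]$. Sum over the two signs, divide by $\log R$, and let $R\to\infty$. We obtain
\begin{equation*}
\sum_\pm\int_{\Gamma_0\cap\{r=1\}}q_0(U^\pm,U^\pm)=\sum_{\pm}\sum_{\iota=0,1}\langle\dd_\iota(U^\pm),\nn_\iota(U^\pm)\rangle=0.
\end{equation*}
Taking real parts shows that $\partial^mU^\pm=\bar\partial^mU^\pm=0$. Then $\nabla^{2m-1}U^\pm=0$, and so $U^\pm=0$ because $\mu\notin\Z$. Thus $D_0(m-1+i)\neq0$.

\emph{Step 3: a zero of $D_0$.} Let $f=\sum_{j<m}x^jf_j(z)$ with each $f_j$ holomorphic, so that $\bar\partial^mf=0$. On the line $x=0$, the array $\nabla^{m-1}f$ is the image of $(f_j^{(m-1-j)})_{j<m}$ under a constant, triangular, invertible matrix. Integration by parts gives
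\begin{equation*}
\int_{\Gamma_0}\overline{\partial^mV}\,\partial^mf=\sum_{l<m}(-1)^{m-l}\int_\R\overline{\partial^lV}\;\bar\partial^{m-1-l}\partial^mf\,dt.
\end{equation*}
On $x=0$, the function $\bar\partial^{m-1-l}\partial^mf$ is a constant linear combination of the entries of $\partial_t^{m-l}\nabla^{m-1}f$. Moving $m-1-l$ vertical derivatives onto~$V$, we find a constant $m\times m$ matrix $\NN$ with
\begin{equation}\label{eqn:N}
\int_{\Gamma_0}\overline{\partial^mV}\,\partial^mf=\int_\R\langle\nabla^{m-1}V,\NN\,i\partial_t\nabla^{m-1}f\rangle\,dt.
\end{equation}
The same identity holds over one period in $t$ when $V=f=P(x)e^{-z}$ and $P$ is a nonzero polynomial of degree less than~$m$. In that case $\nabla^{m-1}f=\mathbf ae^{-it}$ on $x=0$, where $\mathbf a\neq0$ is arbitrary, and $\partial^mf\not\equiv0$. Hence $\NN$ is Hermitian and positive definite. So is its complex conjugate~$\overline\NN$. If $\bar g$ has the same form as~$f$, then conjugating~\eqref{eqn:N} gives the corresponding identity for $\overline{\bar\partial^mV}\,\bar\partial^mg$, with $-\overline\NN$ in place of~$\NN$.

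Let $\tau=\mu-m+1$ and $w=e^{i\pi\tau}$. Given $\mathbf a$, $\mathbf b\in\C^m$, there are such functions $f$ and $g$, homogeneous of degree~$\mu$, with $\nabla^{m-1}f=\mathbf a(it)^\tau$ and $\nabla^{m-1}g=\mathbf b(-it)^\tau$ on $x=0$. The sum $U=f+g$ solves $L_0U=0$. Up to nonzero scalar factors independent of $\mathbf a$ and~$\mathbf b$,
\begin{align*}
\dd_0(U)&=w\mathbf a+\mathbf b,&\nn_0(U)&=e^{2i\vartheta}w\NN\mathbf a-\overline\NN\mathbf b,\\
\dd_1(U)&=\mathbf a+w\mathbf b,&\nn_1(U)&=e^{2i\vartheta}\NN\mathbf a-w\overline\NN\mathbf b.
\end{align*}
We apply this to the pair $(U^+,U^-)$. Thus $\mathbf a$, $\mathbf b\in\C^{2m}$ from now on, and $\NN$ acts on each of the two components.

In the Dirichlet case, by maximizing the ratio of two positive definite forms on~$E_0$, we find $c>0$ and $0\neq\mathbf b\in E_0$ with $(c\NN-\overline\NN)\mathbf b\perp E_0$. Let $\mathbf a=-w\mathbf b$. Then~\eqref{eqn:system} holds provided $e^{2i\omega}w^2=-c$.

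In the Neumann case, we similarly find $c>0$ and $0\neq\mathbf c\in E_0^\perp$ with $(c\NN^{-1}-\overline\NN{}^{-1})\mathbf c\in E_0$. Let $\mathbf a=e^{-2i\vartheta}w\NN^{-1}\mathbf c$ and $\mathbf b=\overline\NN{}^{-1}\mathbf c$. Since $\vartheta=-\omega$, again~\eqref{eqn:system} holds provided $e^{2i\omega}w^2=-c$.

This last equation is satisfied by
\begin{equation*}
\tau=\frac12-\frac\omega\pi-i\,\frac{\log c}{2\pi}.
\end{equation*}
The resulting solution is not trivial, since $w^2\neq1$ and so $\dd_0\neq0$ or $\nn_0\neq0$. Thus $D_0(m-1+\tau)=0$.

\emph{Step 4: conclusion.} By Hurwitz's theorem, for large $k$ the function $D_k$ has a zero $\mu$ as close as we like to $m-1+\tau$. We take $\epsilon=\epsilon_k$, and let $u$ correspond to a nontrivial solution of~\eqref{eqn:system}. Then (2) and~(3) hold. Also (4) holds, at least for $\varphi$ vanishing near the origin.

It remains to remove this restriction in the Neumann case. Let $\zeta_\rho(X)=\zeta(X/\rho)$, where $\zeta\in C_0^\infty(\R^2)$ equals $1$ near~$0$. Then $\form(\varphi,u)=\form(\zeta_\rho\varphi,u)$ for all $\rho>0$. Let $P$ be the Taylor polynomial of $\varphi$ at $0$ of degree $m-1$. Since $\nabla^mu$ is locally integrable, $\form(\zeta_\rho(\varphi-P),u)\to0$ as $\rho\to0$. For each monomial~$X^\alpha$, the number $\form(\zeta_\rho X^\alpha,u)$ is independent of~$\rho$. By scaling, it is also a constant multiple of $\rho^{\abs\alpha+\mu-2m+2}$. As $\mu\notin\Z$, it is zero.
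\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

The classes of coefficients in the theorem are closed under taking adjoints. So, by duality, to disprove~\eqref{eqn:Pi:bound} we need only consider the case $s-1/2>1/2-\omega/\pi$, and the case $n=1$, $\kappa=s-1/p>1/2-\omega/\pi$. Apply Lemma~\ref{lem:singular} with $\sigma=s-1/2$ or $\sigma=\kappa$, respectively.

If $n\geq2$, regard $u$ as a function of $(x_1,t)$, and extend $\mat A$ by the identity on the multiindices that involve $x_2,\dots,x_n$. Then $u$ is still a solution. Choose a real $\chi\in C_0^\infty(\R^{n+1})$ equal to $1$ on $[-2,2]^{n+1}$, and let $v=\chi u$. Since $\sigma_1>0$, we have $\nabla^mv\in\G$ by Lemma~\ref{lem:density}. By homogeneity, there are constants $C_0$ and $c_0>0$ such that, for all sufficiently negative~$k$,
\begin{equation}\label{eqn:lower}
\norm{\1_k\nabla^mv}_{L^2(\{\abs{x_1}<C_02^k\}\cap[-1,1]^{n+1})}\geq c_02^{k\sigma_1}.
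\end{equation}

We claim that $\nabla^mv=\Pi\arr H$ for some $\arr H=\arr H_1+\arr H_2$, where $\arr H_1$ is bounded and has bounded support, and $\arr H_2\in L^2$ has compact support in~$\Omega$. By~\eqref{eqn:Leibniz},
\begin{equation*}
\form(\varphi,v)=\langle\nabla^m\varphi,\mat ABu\rangle_\Omega+\sum_{\abs\gamma<m}\langle\partial^\gamma\varphi,h_\gamma\rangle_\Omega.
\end{equation*}
Here $Bu$ and $h_\gamma$ have bounded support, $Bu$ is bounded, and $\abs{h_\gamma}\leq Ct^{\sigma_1-1}$. Let $l=m-\abs\gamma$.

In the Dirichlet case, write $h_\gamma=\partial_t^lk_\gamma$ by integrating from $t=+\infty$. Then $k_\gamma$ is bounded with bounded support in~$\Omega$, and integration by parts proves the claim with $\arr H_2=0$.

In the Neumann case, integrate from $t=0$ instead, and cut off $k_\gamma$ for large~$t$. Integration by parts again produces no boundary terms. It leaves a remainder $\sum_\gamma\langle\partial^\gamma\varphi,h'_\gamma\rangle_\Omega$, where the $h'_\gamma$ are bounded and compactly supported in~$\Omega$. This remainder vanishes on polynomials of degree less than~$m$, since the other terms do. By the Poincar\'e inequality it has the form $\langle\nabla^m\varphi,\arr H_2\rangle_\Omega$. The claim is proven, and in particular $\arr H$ lies in every space $L^{p,s}_{av}$.

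\emph{Proof of \textup{(ii)}.} If $n=1$ and $\kappa>\sigma_1$, then $\norm{\nabla^mv}_{p,s}=\infty$ by~\eqref{eqn:lower}, since only boundedly many $W_Q$ are involved for each~$k$.

Suppose instead that $s-1/2>\sigma_1$. Fix a very negative~$k$. Consider the diagonal system whose components have coefficients $\mat A(x-y)$ and data $\arr H(x-y,t)$, where $y$ runs over $2^k\Z^n\cap[-3,3]^n$. It has $K\approx2^{-kn}$ components and the same constants $\lambda$, $\Lambda$, $\omega$ as~$\mat A$. Its data have norm at most $C2^{-kn/2}$ in $L^{p,s}_{av}$. By~\eqref{eqn:lower}, the $m$th gradient of its solution has norm at least $c_02^{k\sigma_1}$ in $L^2(W_Q)$, for each $Q\in\D_k$ contained in $[-1,1]^n$. Its norm in $L^{p,s}_{av}$ is therefore at least a constant times
\begin{equation*}
2^{-kn/p}\,2^{-k\kappa}\,2^{k\sigma_1}=2^{-kn/2}\,2^{-k(s-1/2-\sigma_1)}.
\end{equation*}
The ratio of the two norms tends to infinity as $k\to-\infty$.

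\emph{Proof of \textup{(i)}.} If $s-1/2>\sigma_1$, then $\norm{\nabla^mv}_{2,s}=\infty$ by~\eqref{eqn:lower}. Using duality if $s<1/2$, we thus have coefficients $\mat A$ of the required kind for which~\eqref{eqn:Pi:bound} fails with $p=2$. The coefficients $\mat A_\rho=(1-\rho)\mat I+\rho\mat A$, $0\leq\rho\leq1$, are of the same kind.

Suppose that existence and uniqueness hold in $L^{2,s}_{av}$ for every~$\mat A_\rho$. By the closed graph theorem, the solution operators $T_\rho:L^{2,s}_{av}\to\G^{2,s}$ are bounded. For $\rho'$ near~$\rho$,
\begin{equation*}
T_{\rho'}=\sum_{i\geq0}\bigl(T_\rho(\mat A_\rho-\mat A_{\rho'})\bigr)^iT_\rho.
\end{equation*}
So the norms of the $T_\rho$ are locally bounded, and hence uniformly bounded. Thus this expansion, and the same expansion for $\Pi^{\mat A_{\rho'}}$ in $L^2(\Omega)$, hold whenever $\abs{\rho-\rho'}$ is less than a fixed positive number. By Theorem~\ref{thm:Pi} with $\omega=0$, we have $T_0=\Pi^{\mat I}$ on $L^2(\Omega)\cap L^{2,s}_{av}$. After finitely many steps we conclude that $T_1=\Pi^{\mat A}$ on this intersection. This contradicts the failure of~\eqref{eqn:Pi:bound}. Hence existence or uniqueness fails for some~$\mat A_\rho$. \qed

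\end{document}
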